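\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\KL}{KL}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dTV}{d_{\mathrm{TV}}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Domain Sparsification of\\
Strongly Rayleigh Distributions via Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the domain sparsification theorem of Anari, Liu, and
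Vuong: given overestimates with sum $K$ for the marginals of a strongly Rayleigh
distribution on $\binom{[n]}{k}$, one can sample from it using polylogarithmically
many samples from restrictions to $O(K)$ elements. The original proof rests on a
boosted form of entropic independence, an average-case local-to-global theorem,
and martingale concentration of marginals. We need none of the three.

Our main step is a coupling. In isotropic position, adding $O(K\log k)$ random
elements to the current set and resampling halves the expected distance between
two copies of the walk. This requires only the expectation of one marginal at a
time, which we bound by symmetry. The standard mixing bound for strongly Rayleigh
distributions, reproved here in a few lines, then removes the factor $\log k$ from
the domain size. For total variation error $\eps$, we make $O(\log^3(K/\eps))$
calls on sets of at most $2K+1$ elements.
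\end{abstract}

\section{Introduction}\label{sec:intro}

A sample from a distribution $\mu$ on $\binom{[n]}{k}$ has only $k$ elements, and
one would like the cost of producing it to be governed by $k$ rather than $n$.
Domain sparsification achieves this by estimating the marginals of $\mu$ once, and
then building each sample out of a few samples from restrictions of $\mu$ to small
sets. Its main setting is the class of strongly Rayleigh distributions
\cite{BBL09}, which contains weighted random spanning trees and fixed-size
determinantal point processes (DPPs).

Early results needed domains of size about $k^2$ \cite{DCV19,AD20}, or about
$k^{1.5}$ for spanning trees \cite{DPPR17}. Anari, Liu, and Vuong \cite{ALV22}
reached the optimal size $O(k)$. We know of no other proof of their theorem, and
recent applications such as \cite{AH26} invoke the original. That proof follows
both relative entropy and the largest marginal through a long sequence of random
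deletions, which prompts the following question.
\begin{quote}
Is there an elementary reason why a few small restrictions suffice?
\end{quote}
We show that there is. If two sets differ in a few elements and are both enlarged
by the same random batch, each differing element is unlikely to survive
resampling.

\begin{theorem}[Informal, see Theorem~\ref{thm:contraction}]
If a strongly Rayleigh distribution has marginals $O(k/n)$, then adding
$O(k\log k)$ uniformly random elements and resampling contracts Wasserstein
distance by a factor of two.
\end{theorem}

\subsection{Sampling algorithm}

Write $\mu_T$ for the law of $S\sim\mu$ conditioned on $S\subseteq T$. We use the
following walk, a version of the one in \cite{AD20,ADVY22,ALV22} in which new
elements are drawn with replacement.

\begin{algo}[One step of the walk $P_m$ from $X\in\supp\mu$]\label{alg:walk}\leavevmode
\begin{enumerate}
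\item Let $R$ be the set of elements seen in $m$ independent uniform draws from
the ground set.
\item Move to a sample from $\mu_{X\cup R}$.
\end{enumerate}
\end{algo}

The sampler first evens out the marginals by splitting elements into copies
(Section~\ref{sec:iso}), and then runs $P_m$ with $m=O(K\log 2k)$. To keep the
domains at size $O(K)$, it carries out the second line by running the same walk
inside $X\cup R$, with smaller batches.

\subsection{Our results}

Let $\T_\mu(t,k)$ denote a call that samples from the restriction to a given set
of at most $t$ elements. As in the proof in \cite{ALV22}, this set is taken in the
ground set obtained after splitting. Equivalently, the call samples from $\mu$
with an external field supported on at most $t$ elements. Nothing is split if the
overestimates are all equal.\footnote{Splitting cannot be avoided in general. Take
$k=1$, give element $1$ probability $1/2$ or $1/3$, and spread the rest evenly.
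One vector of overestimates with $K=7/6$ serves both cases, but their restrictions
to any $O(1)$ original elements are within total variation distance $O(1/n)$.}
Also as in \cite{ALV22}, the algorithm starts from an arbitrary given set in the
support. Throughout, $k\ge1$, and $\Ot$ hides polylogarithmic factors in $n/\eps$.

\begin{theorem}[Domain sparsification]\label{thm:main}
Let $\mu$ be strongly Rayleigh on $\binom{[n]}{k}$. Suppose we are given a set in
$\supp\mu$ and numbers $q_i\ge\P_{S\sim\mu}[i\in S]$ with sum $K$. For every
$\eps\in(0,1/2]$ and integer $1\le b\le\lceil K\rceil$, we can sample from $\mu$
within total variation distance $\eps$ using
\[
O\Bigl(\frac Kb\,\log^3\frac K\eps\Bigr)\quad\text{calls to }\T_\mu(k+b,k).
\]
After a one-time setup of cost $\Ot(n)$, the remaining work is $\Ot(k+b)$ times
this number.
\end{theorem}

We always have $K\ge k$, and capping each $q_i$ at $1$ gives $K\le n$. Thus
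$b=\lceil K\rceil$ and $\eps=n^{-O(1)}$ yield $O(\log^3n)$ calls to
$\T_\mu(O(K),k)$, which is the main theorem of \cite{ALV22}. The choice $b=1$
yields their other sampling bound, $O(K\log^3n)$ calls to $\T_\mu(k+1,k)$. Our
bound does not involve the smallest nonzero probability of $\mu$.

The coupling alone gives $O(\log(k/\eps))$ calls to $\T_\mu(O(K\log 2k),k)$. When
the cost of a call is polynomial in $t$, as for spanning trees and DPPs, this
already gives the same running time up to logarithmic factors.

\subsection{Techniques and comparison to prior work}

\paragraph{Coupling in place of entropy contraction.}
The proof in \cite{ALV22} shows that small marginals improve entropic
independence, and accumulates the gain with an average-case local-to-global
theorem. We use the stochastic covering property \cite{FM92,PP14} instead: adding
one element to the domain changes the sample by at most one swap, and only when
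that element is used. Summing over elements is in the spirit of path coupling
\cite{BD97}. We do not recover the entropy inequality of \cite{ALV22} or their
mixing bound for a single walk with $O(K)$ new elements per step; at that domain
size our sampler has two levels.

\paragraph{Expectation in place of concentration.}
Because \cite{ALV22} needs all marginals to stay small simultaneously, it proves
concentration by a martingale argument. We need only one expected marginal. From
a stationary start, a leave-one-out symmetry bounds it, much as in the analysis of
uniform row sampling \cite{CLMMPS15}. Every other start reduces to this one,
because a large random batch usually contains a sample from $\mu$. Barthelm\'e,
Tremblay, and Amblard \cite{BTA23} proved this containment for projection DPPs,
using a rejection sampler similar to one in \cite{DCMW19}. Derezi\'nski and Yang
\cite{DY24} used such a coupling to transfer guarantees from DPPs to uniform
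samples. Lemma~\ref{lem:contain} is the same rejection argument for strongly
Rayleigh distributions.

\paragraph{Removing the last logarithm.}
The inner walk uses the mixing bound of Cryan, Guo, and Mousa \cite{CGM21}, which
ignores marginals and by itself would need about $n/K$ calls. We apply it only
after the coupling has reduced $n$ to $O(K\log 2k)$. Chen and Feng \cite{CF24}
similarly couple large steps and simulate them by small ones, for spin systems.
As in \cite{ALOVV21}, a warm start eliminates the dependence on the initial set.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and states the two standard properties of
strongly Rayleigh distributions that we assume. Sections~\ref{sec:contraction}
and~\ref{sec:marginals} contain the coupling argument. Section~\ref{sec:small}
analyzes the inner walk, and Section~\ref{sec:main} proves
Theorem~\ref{thm:main}. Section~\ref{sec:defer} reproves the inequality of
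\cite{CGM21}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Distances between distributions}

For distributions $\nu,\nu'$ on $k$-sets, let $W(\nu,\nu')$ be the minimum of
$\E|X\setminus Y|$ over couplings of $X\sim\nu$ and $Y\sim\nu'$. This Wasserstein
distance is a metric, is jointly convex, and satisfies $\dTV\le W\le k$. We write
$\KL(\nu\|\nu')$ for relative entropy in natural logarithms, and use its chain
rule, data processing, and Pinsker's inequality $\dTV\le\sqrt{\KL/2}$.

\subsection{Strongly Rayleigh distributions}

A distribution $\mu$ on $\binom{[n]}{k}$ is \emph{strongly Rayleigh} if
$g_\mu(z)=\sum_S\mu(S)\prod_{i\in S}z_i$ is nonzero whenever all $z_i$ have
positive imaginary part.

\begin{fact}[\cite{BBL09}; for (b) see {\cite[Proposition~2.2]{PP14}}]\label{fact:sr}
Let $\mu$ be strongly Rayleigh on $\binom{[n]}{k}$ and let $S\sim\mu$.
\begin{enumerate}
\item[(a)] The law of $[n]\setminus S$ is strongly Rayleigh. So is the law of $S$
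conditioned on the presence or absence of specified elements, whether or not
these are then removed from the ground set.
\item[(b)] (Stochastic covering.) If $0<\P[a\in S]<1$, then
$S^+\sim\mu(\cdot\mid a\in S)$ and $S^-\sim\mu(\cdot\mid a\notin S)$ can be coupled
so that $S^+\setminus\{a\}\subseteq S^-$. In particular, $|S^+\setminus S^-|=1$.
\end{enumerate}
\end{fact}

Applying (b) repeatedly gives \emph{negative correlation}: the marginal of an
element can only fall when we condition on other elements being present, and can
only rise when we condition on their absence.

\subsection{The up-down walk}

The distribution $\mu$ is stationary for $P_m$. Indeed, by symmetry,
$\P[X\cup R=T]$ is the same for every $k$-set $X\subseteq T$. So if $X\sim\mu$,
the conditional law of $X$ given $X\cup R=T$ is $\mu_T$, and resampling from it
preserves the law of $X$.

\subsection{Isotropic transformation}\label{sec:iso}

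We recall the splitting operation of \cite{AD20,ADVY22}. Given overestimates $q_i$
with sum $K$, replace element $i$ by $t_i=\lceil nq_i/K\rceil$ copies; elements
with $q_i=0$ never occur and disappear. Define $\mu'$ by drawing $S\sim\mu$ and
choosing an independent uniform copy of each element of $S$.

The new ground set has size $n'\le\sum_i(1+nq_i/K)=2n$, and every marginal of
$\mu'$ is at most $K/n\le 2K/n'$. The polynomial $g_{\mu'}$ is $g_\mu$ with each
variable replaced by the average of its copies. Averaging preserves the upper
half-plane, so $\mu'$ is strongly Rayleigh if $\mu$ is. Forgetting which copies
were chosen maps $\mu'$ back to $\mu$.

\section{Wasserstein contraction}\label{sec:contraction}

In this section and the next two, $\mu$ is strongly Rayleigh on $\binom{[n]}{k}$.
Our main technical result is the following.

\begin{theorem}[Contraction]\label{thm:contraction}
Suppose all marginals of $\mu$ are at most $K/n$, for an integer $K$, and let
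$m\ge K(\ln k+11)$. Then every distribution $\nu$ on $\supp\mu$ satisfies
$W(\nu P_m,\mu)\le\frac12W(\nu,\mu)$. Consequently, $L$ steps from any start in
$\supp\mu$ end within total variation distance $k2^{-L}$ of $\mu$.
\end{theorem}

The proof tracks a single quantity.

\begin{definition}
Let $Z(T)=\P_{S\sim\mu}[S\subseteq T]$. For $T$ with $Z(T)>0$ and $a\in[n]$, put
\[
\delta_a(T)=1-\frac{Z(T)}{Z(T\cup\{a\})}.
\]
This is the marginal of $a$ in $\mu_{T\cup\{a\}}$ if $a\notin T$, and is $0$ if
$a\in T$.
\end{definition}

\begin{lemma}\label{lem:delta}
Let $Z(T)>0$. Then
\begin{enumerate}
\item[(i)] $\delta_a(T')\le\delta_a(T)$ for all $T'\supseteq T$ and $a\in[n]$;
\item[(ii)] $W(\mu_T,\mu_{T\cup B})\le\sum_{a\in B}\delta_a(T)$ for all
$B\subseteq[n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is trivial if $a\in T'$. Otherwise $\mu_{T\cup\{a\}}$ is
$\mu_{T'\cup\{a\}}$ conditioned on the absence of the elements of $T'\setminus T$,
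and negative correlation applies.

For (ii), first let $B=\{a\}$ with $a\notin T$. The distribution
$\mu_{T\cup\{a\}}$ is a mixture of its conditioning on $a\notin S$, which is
$\mu_T$, and its conditioning on $a\in S$, which has weight $\delta_a(T)$. If that
weight is positive, the second component is within one swap of the first by
Fact~\ref{fact:sr}(b). Hence $W(\mu_T,\mu_{T\cup\{a\}})\le\delta_a(T)$. For
general $B$, add the elements one at a time and use (i).
\end{proof}

The hypothesis on the marginals enters only through the next bound, which is
proved in Section~\ref{sec:marginals}.

\begin{proposition}[Expected marginal]\label{prop:quarter}
Under the hypotheses of Theorem~\ref{thm:contraction}, let $R$ be the set of $m$
independent uniform draws. Then $\E\,\delta_a(X\cup R)\le1/4$ for every
$X\in\supp\mu$ and $a\in[n]$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
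Take one step from each of $X,Y\in\supp\mu$, using the same $R$. Comparing both
restrictions with $\mu_{X\cup Y\cup R}$, Lemma~\ref{lem:delta}(ii) gives
\[
W(\mu_{X\cup R},\mu_{Y\cup R})\le
\sum_{a\in Y\setminus X}\delta_a(X\cup R)+\sum_{a\in X\setminus Y}\delta_a(Y\cup R).
\]
There are $2|X\setminus Y|$ terms, each of expectation at most $1/4$. So the two
steps can be coupled at expected distance at most $\frac12|X\setminus Y|$. Average
over an optimal coupling of $X\sim\nu$ and $Y\sim\mu$, and use $\mu P_m=\mu$. The
last assertion follows from $\dTV\le W\le k$.
\end{proof}

\section{Expected marginals}\label{sec:marginals}

Here we prove Proposition~\ref{prop:quarter}, so all marginals are at most $K/n$.
Let $e_1,e_2,\dots$ be independent uniform elements of $[n]$, and write
$R_r=\{e_1,\dots,e_r\}$. We begin with the case of a stationary start.

\begin{lemma}[Stationary start]\label{lem:stationary}
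If $S\sim\mu$ is independent of $R_r$, then
$\E\,\delta_a(S\cup R_r)\le K/(r+1)$ for every $a$.
\end{lemma}

\begin{proof}
Draw $S'\sim\mu_{S\cup R_{r+1}}$. By stationarity, $S'\sim\mu$. For $1\le j\le r+1$,
let $E_j$ be the event that $a\in S'\setminus S$ and that $e_j$ is the only one of
the $r+1$ draws equal to $a$. These events are disjoint, equally likely, and
contained in $\{a\in S'\}$. Therefore $(r+1)\,\P[E_{r+1}]\le K/n$.

Given $S$ and $R_r$, the event $E_{r+1}$ requires that $a\notin S\cup R_r$, that
$e_{r+1}=a$, and that $a$ is then selected. Its conditional probability is thus
$\frac1n\delta_a(S\cup R_r)$. Taking expectations proves the lemma.
\end{proof}

Next we find a stationary start among the draws themselves.

\begin{lemma}[Containment, cf.\ \cite{BTA23}]\label{lem:contain}
There is a coupling of $S\sim\mu$ and $R_r$ with
$\P[S\not\subseteq R_r]\le ke^{-r/K}$.
\end{lemma}

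\begin{proof}
Start with $A=\emptyset$ and read $e_1,e_2,\dots$ in order. When a draw
$e\notin A$ arrives, add it to $A$ with probability
\[
\frac nK\,\P_{F\sim\mu}[e\in F\mid A\subseteq F],
\]
which is at most $1$ by negative correlation. These conditional marginals sum to
$k-|A|$ over $e\notin A$. So each draw is accepted with probability $(k-|A|)/K$,
and the next accepted element is $e$ with probability
$\P[e\in F\mid A\subseteq F]/(k-|A|)$.

Almost surely $A$ reaches size $k$; call the final set $S$. Multiplying the last
probabilities shows that each ordering of a $k$-set $F$ is produced with
probability $\mu(F)/k!$, so $S\sim\mu$. Each draw multiplies $\E[k-|A|]$ by
$1-1/K$. By Markov's inequality, $A$ is incomplete after $r$ draws with probability
at most $k(1-1/K)^r\le ke^{-r/K}$. If it is complete, then $S\subseteq R_r$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:quarter}]
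Write $R=R'\cup R''$, where $R''$ consists of $8K$ of the draws and $R'$ of the
other $m-8K\ge K(\ln k+3)$. Couple $S\sim\mu$ with $R'$ by
Lemma~\ref{lem:contain}, independently of $R''$. If $S\subseteq R'$, then
$X\cup R\supseteq S\cup R''$. Lemmas~\ref{lem:delta}(i) and~\ref{lem:stationary}
now give
\[
\E\,\delta_a(X\cup R)\le\P[S\not\subseteq R']+\E\,\delta_a(S\cup R'')
\le e^{-3}+\frac{K}{8K+1}<\frac14.\qedhere
\]
\end{proof}

\section{Smaller batches}\label{sec:small}

It remains to simulate a call on $O(K\log 2k)$ elements by smaller calls. This
section makes no assumption on marginals.

\begin{proposition}[Baseline sampler]\label{prop:baseline}
Let $b\ge1$ be an integer and $\eta\in(0,1)$. Starting from any $X_0\in\supp\mu$,
we can produce a set in $\supp\mu$ whose law is within total variation distance
$\eta$ of $\mu$, using
$\lceil n/b\rceil+\lceil\frac{2n}{b}\ln\frac n\eta\rceil$ samples from restrictions
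of $\mu$ to at most $k+b$ elements.
\end{proposition}

We use the following known inequality, whose proof is in Section~\ref{sec:defer}.
The operator $D_{d\to j}$ maps a $d$-set to a uniformly random $j$-subset of it.

\begin{lemma}[\cite{CGM21}]\label{lem:cgm}
If $\pi$ is strongly Rayleigh on $\binom{[n]}{d}$ with $d\ge1$, and $\nu$ is a
distribution on $\supp\pi$, then
$\KL(\nu D_{d\to j}\|\pi D_{d\to j})\le\frac jd\KL(\nu\|\pi)$ for $0\le j\le d$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:baseline}]
Assume $n>k$, since otherwise there is only one state. We sweep once through the
ground set and then run $P_b$.

\emph{The sweep.} Partition $[n]$ into $h=\lceil n/b\rceil$ blocks $B_j$ of size at
most $b$, and draw $X_j\sim\mu_{X_{j-1}\cup B_j}$ for $j=1,\dots,h$. Let
$U_j=X_0\cup B_1\cup\dots\cup B_j$, so that $X_j\subseteq U_j$. Adding an element
$a$ to a set $T$ multiplies $Z(T)$ by $1/(1-\delta_a(T))$. Applying
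Lemma~\ref{lem:delta}(i) to the elements of $B_j$ in turn, we get
\[
\frac{Z(U_j)}{Z(U_{j-1})}\le\frac{Z(X_{j-1}\cup B_j)}{\mu(X_{j-1})}.
\]
Multiply over $j$. Since $Z(U_0)=\mu(X_0)$ and $Z(U_h)=1$, this gives
\[
\frac1{\mu(X_h)}\le\prod_{j=1}^h\frac{Z(X_{j-1}\cup B_j)}{\mu(X_j)}
=\prod_{j=1}^h\frac1{\mu_{X_{j-1}\cup B_j}(X_j)}.
\]
Given $X_{j-1}$, the expected logarithm of the $j$th factor is the Shannon entropy
of $\mu_{X_{j-1}\cup B_j}$, which is at most
$\ln\binom{k+|B_j|}{k}\le|B_j|\ln(k+1)$. So the law $\nu_0$ of $X_h$ satisfies
\[
\KL(\nu_0\|\mu)\le\E\ln\frac1{\mu(X_h)}\le n\ln(k+1)\le n^2.
\]

\emph{The walk.} Put $d=n-k$. In a step of $P_b$ from $X$, let $J$ be the size of
$[n]\setminus(X\cup R)$. Its law does not depend on $X$, and $\E J=(1-1/n)^bd$.
Given $X$ and $J$, the set $[n]\setminus(X\cup R)$ is a uniform $J$-subset of
$[n]\setminus X$. Apply Lemma~\ref{lem:cgm} to the complements for each value of
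$J$, and data processing to the resampling. For every $\nu$ on $\supp\mu$, we obtain
\[
\KL(\nu P_b\|\mu)\le\frac{\E J}{d}\KL(\nu\|\mu)\le e^{-b/n}\KL(\nu\|\mu).
\]
After $\lceil\frac{2n}{b}\ln\frac n\eta\rceil$ steps from $\nu_0$, the relative
entropy is at most $\eta^2$. Pinsker's inequality finishes the proof.
\end{proof}

\section{Proofs of main results}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Pass to the distribution $\mu'$ of Section~\ref{sec:iso}, and lift the given
starting set by choosing any copies of its elements. The marginals of $\mu'$ are at
most $K'/n'$, where $K'=\lceil2K\rceil$. Set
\[
m=\lceil K'(\ln k+11)\rceil,\qquad L=\lceil\log_2(2k/\eps)\rceil,\qquad
\eta=\frac{\eps}{2L}.
\]
By Theorem~\ref{thm:contraction}, $L$ exact steps of $P_m$ end within distance
$\eps/2$ of $\mu'$.

Each step asks for a sample from $\mu'_T$, where $T$ contains the current state and
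$|T|\le k+m=O(K\log 2k)$. This distribution is strongly Rayleigh on $T$, and its
restrictions are restrictions of $\mu'$. We sample from it to accuracy $\eta$ by
Proposition~\ref{prop:baseline}, starting at the current state. From every state,
the simulated step is within distance $\eta$ of the exact one and stays in the
support. The total error is therefore at most $\eps/2+L\eta=\eps$, and forgetting
the copies cannot increase it.

Since $k\le K$ and $b\le\lceil K\rceil$, the number of calls to $\T_\mu(k+b,k)$ is
\[
L\cdot O\Bigl(\frac{K\log 2k}{b}\,\log\frac{k+m}{\eta}\Bigr)
=O\Bigl(\frac Kb\log^3\frac K\eps\Bigr).
\]
The setup lists the at most $2n$ copies in an array. The only other work is to make
$m$ draws in each of the $L$ steps, and to form a set of at most $k+b$ elements for
each call.
\end{proof}

\section{Deferred proofs}\label{sec:defer}

We include the following argument so that Fact~\ref{fact:sr} is the only result
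about strongly Rayleigh distributions taken on trust. It is not new: it is the
entropic independence argument of \cite{AJKPV22}, specialized to this class.

\begin{proof}[Proof of Lemma~\ref{lem:cgm}]
First let $j=1$. Write $p_i$ and $u_i$ for the marginals of $\pi$ and $\nu$,
discard elements with $p_i=0$, and set $z_i=u_i/p_i$. The polynomial
$x\mapsto g_\pi(z+x\mathbf 1)$ is real and monic of degree $d$. It has no root in
the upper half-plane and no positive root, so it equals
$\prod_{r=1}^d(x+\lambda_r)$ with all $\lambda_r\ge0$. Its coefficient of $x^{d-1}$
is $\sum_r\lambda_r=\sum_ip_iz_i=d$. By the inequality of arithmetic and geometric
means, $g_\pi(z)=\prod_r\lambda_r\le1$. Thus the measure $\pi(S)\prod_{i\in S}z_i$
has mass at most $1$, and Jensen's inequality gives
\[
0\le\E_{S\sim\nu}\ln\frac{\nu(S)}{\pi(S)\prod_{i\in S}z_i}
=\KL(\nu\|\pi)-d\,\KL(\nu D_{d\to1}\|\pi D_{d\to1}).
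\]

For general $j$, let $H_j=\KL(\nu D_{d\to j}\|\pi D_{d\to j})$, and reveal the
elements of a sample in uniformly random order. By the chain rule, $H_{j+1}-H_j$
and $H_d-H_j$ are the conditional relative entropies, given the first $j$ elements,
of the next element and of the whole remaining set. Under $\pi$, the remaining set
is conditionally strongly Rayleigh of size $d-j$. The case already proved gives
$H_{j+1}-H_j\le(H_d-H_j)/(d-j)$, that is,
\[
H_d-H_{j+1}\ge\frac{d-j-1}{d-j}\,(H_d-H_j).
\]
Starting from $H_0=0$, these inequalities telescope to
$H_d-H_j\ge\frac{d-j}{d}H_d$.
\end{proof}

\begin{thebibliography}{CLMMPS15}\small

\bibitem[AD20]{AD20} N.~Anari and M.~Derezi\'nski. Isotropy and log-concave
polynomials: Accelerated sampling and high-precision counting of matroid bases.
\emph{FOCS}, 2020.

\bibitem[ADVY22]{ADVY22} N.~Anari, M.~Derezi\'nski, T.-D.~Vuong, and E.~Yang. Domain
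sparsification of discrete distributions using entropic independence.
\emph{ITCS}, 2022. arXiv:2109.06442.

\bibitem[AH26]{AH26} N.~Anari and A.~Haqi. Fast spanning tree sampling in broadcast
congested clique. arXiv:2603.25018, 2026.

\bibitem[AJKPV22]{AJKPV22} N.~Anari, V.~Jain, F.~Koehler, H.~T.~Pham, and
T.-D.~Vuong. Entropic independence: Optimal mixing of down-up random walks.
\emph{STOC}, 2022.

\bibitem[ALOVV21]{ALOVV21} N.~Anari, K.~Liu, S.~Oveis Gharan, C.~Vinzant, and
T.-D.~Vuong. Log-concave polynomials IV: Approximate exchange, tight mixing times,
and near-optimal sampling of forests. \emph{STOC}, 2021. arXiv:2004.07220.

\bibitem[ALV22]{ALV22} N.~Anari, Y.~P.~Liu, and T.-D.~Vuong. Optimal sublinear
sampling of spanning trees and determinantal point processes via average-case
entropic independence. \emph{FOCS}, 2022. arXiv:2204.02570.

\bibitem[BBL09]{BBL09} J.~Borcea, P.~Br\"and\'en, and T.~M.~Liggett. Negative
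dependence and the geometry of polynomials. \emph{J.~Amer. Math. Soc.}
22:521--567, 2009.

\bibitem[BD97]{BD97} R.~Bubley and M.~Dyer. Path coupling: A technique for proving
rapid mixing in Markov chains. \emph{FOCS}, 1997.

\bibitem[BTA23]{BTA23} S.~Barthelm\'e, N.~Tremblay, and P.-O.~Amblard. A faster
sampler for discrete determinantal point processes. \emph{AISTATS}, 2023.
arXiv:2210.17358.

\bibitem[CF24]{CF24} X.~Chen and W.~Feng. Rapid mixing via coupling independence for
spin systems with unbounded degree. arXiv:2407.04672, 2024.

\bibitem[CGM21]{CGM21} M.~Cryan, H.~Guo, and G.~Mousa. Modified log-Sobolev
inequalities for strongly log-concave distributions. \emph{Ann. Probab.}
49:506--525, 2021.

\bibitem[CLMMPS15]{CLMMPS15} M.~B.~Cohen, Y.~T.~Lee, C.~Musco, C.~Musco, R.~Peng, and
A.~Sidford. Uniform sampling for matrix approximation. \emph{ITCS}, 2015.

\bibitem[DCMW19]{DCMW19} M.~Derezi\'nski, K.~L.~Clarkson, M.~W.~Mahoney, and
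M.~K.~Warmuth. Minimax experimental design: Bridging the gap between statistical
and worst-case approaches to least squares regression. \emph{COLT}, 2019.

\bibitem[DCV19]{DCV19} M.~Derezi\'nski, D.~Calandriello, and M.~Valko. Exact sampling
of determinantal point processes with sublinear time preprocessing.
\emph{NeurIPS}, 2019.

\bibitem[DPPR17]{DPPR17} D.~Durfee, J.~Peebles, R.~Peng, and A.~B.~Rao.
Determinant-preserving sparsification of SDDM matrices with applications to counting
and sampling spanning trees. \emph{FOCS}, 2017.

\bibitem[DY24]{DY24} M.~Derezi\'nski and J.~Yang. Solving dense linear systems faster
than via preconditioning. \emph{STOC}, 2024. arXiv:2312.08893.

\bibitem[FM92]{FM92} T.~Feder and M.~Mihail. Balanced matroids. \emph{STOC}, 1992.

\bibitem[PP14]{PP14} R.~Pemantle and Y.~Peres. Concentration of Lipschitz functionals
of determinantal and other strong Rayleigh measures. \emph{Combin. Probab. Comput.}
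23:140--160, 2014. arXiv:1108.0687.

\end{thebibliography}
\end{document}
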